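# Thermodynamic Formalism for Noisy Piecewise Smooth Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a quenched thermodynamic formalism for random piecewise $C^{1+\alpha}$ maps in any dimension. The maps are driven by an arbitrary ergodic system together with independent noise, which may be arbitrarily small but has bounded transition densities. We prove that the fiber entropy of every invariant measure is the sum of its positive Lyapunov exponents minus the rate at which the state carries information about the future noise. It follows that entropy is upper semicontinuous and that every bounded measurable potential has a relative equilibrium state. This needs no expansion, no covering and no regularity of the discontinuity set. When the discontinuities have positive codimension and the potential is piecewise Hölder, the ergodic equilibrium states are finite in number provided they are hyperbolic. For piecewise expanding covering systems, every piecewise Hölder potential has exactly one equilibrium state, with no contracting condition and no condition on the pressure of the boundary.

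## 1. Introduction

Beyond uniform hyperbolicity, equilibrium states are usually obtained under a hypothesis that keeps the pressure away from the singular part of the dynamics. For piecewise monotone interval maps the potential must be small or contracting [HK, LSV]. For piecewise expanding maps in higher dimensions, the discontinuity set must carry less pressure than the whole space [BS]. For smooth maps, existence follows from $C^\infty$ regularity [N]. Finiteness is known for $C^\infty$ surface diffeomorphisms of positive entropy [BCS1], and in higher dimensions under an entropy gap [BLT]. In finite smoothness, upper semicontinuity of entropy is known along sequences whose sums of positive exponents converge to that of the limit [LuY]. It fails in general: for every finite $r$ there are $C^r$ diffeomorphisms with no measure of maximal entropy [Mi, Bu].

The quenched theory of random maps has followed the same pattern. Expanding maps were treated in [Ki, MSU], and non-uniformly expanding local homeomorphisms with small or hyperbolic potentials in [SSV, BR]. Discontinuous fiber maps were reached by Atnip, Froyland, González-Tokman and Vaienti [AFGV1]. They proved existence, uniqueness and exponential mixing for covering interval maps with contracting potentials, and later treated non-transitive and open interval maps [AFGV2, AFGV3]. For skew-product diffeomorphisms over an Anosov base, Castro and Froyland [CF] showed that there are at most countably many hyperbolic ergodic measures of maximal relative entropy, and raised the questions of finiteness and uniqueness. In these works the deterministic hypotheses are retained, often in averaged form.

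In this paper we show that randomness can take the place of those hypotheses. Absolutely continuous noise is known to simplify the theory of *stationary* measures [Ar]. Equilibrium states are in general not stationary, because they depend on the future of the noise, and their fiber measures are typically singular. We prove that noise nevertheless constrains every invariant measure. The following is a simplified form of our results, which are stated in full in Section 2.3.

**Theorem.** *Consider a random piecewise $C^{1+\alpha}$ map in any dimension, perturbed by independent noise with bounded transition densities (Definition 2.1).*

1. *Every invariant measure satisfies $h(\mu)=\Lambda(\mu)-J(\mu)$. Here $h$ is the fiber entropy, $\Lambda$ is the sum of the positive Lyapunov exponents, and $J$ is the rate of mutual information between the state and the future noise.*
2. *The fiber entropy is upper semicontinuous, and every bounded measurable potential has a relative equilibrium state.*

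*Suppose also that the discontinuities have positive codimension and the potential is piecewise Hölder.*

3. *If all ergodic relative equilibrium states are hyperbolic, there are only finitely many.*
4. *If the system is covering, at most one of them is expanding.*

The applications include $C^{1+\alpha}$ maps of any closed manifold, piecewise expanding and piecewise hyperbolic maps in any dimension, and interval maps with critical or neutral points. For example, arbitrarily small additive noise makes the geometric pressure function of a Pomeau–Manneville map continuously differentiable. Our results do not contain those of [AFGV1], which need no noise, allow infinitely many branches, and give exponential decay of correlations. We prove no rate of mixing here.

The main point is that $J$ is lower semicontinuous while $\Lambda$ is upper semicontinuous. By (1), their difference $h$ is then upper semicontinuous, and both terms converge along any convergent sequence of equilibrium states. Convergence of $J$ keeps the measures away from the discontinuities, and convergence of $\Lambda$ makes their hyperbolicity uniform.

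Several ideas come from earlier work. For stationary measures, (1) is the random Pesin formula of Ledrappier and Young [LY]. Our upper bound for $h$ combines Ruelle's argument [R] with the idea of bounding relative entropy by exponents, due to Ledrappier and Crauel [Le, Cr]. The lower bound follows Mañé [Ma]. The passage from convergence of exponents to uniform Pesin blocks is due to Buzzi, Crovisier and Sarig [BCS2], and the shadowing lemma is a version of Katok's [Ka]. Splicing two relative equilibrium states to increase entropy is the method of Petersen, Quas and Shin [PQS]; see also [AAY].

The paper is organized as follows. Section 2 contains the definitions and main results. Sections 3 and 4 prove the two halves of the entropy formula, and Section 5 deduces existence. Sections 6 and 7 construct uniform Pesin blocks and shadowing orbits. Section 8 proves finiteness and uniqueness, and Section 9 gives examples.

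## 2. Setup

Let $(\Theta,p)$ and $(\Xi,\zeta)$ be standard Borel probability spaces, and let $\tau$ be an invertible ergodic transformation of $(\Theta,p)$. The driving system is
$$\Omega=\Theta\times\Xi^{\mathbb Z},\qquad m=p\times\zeta^{\mathbb Z},\qquad \sigma\big(\theta,(\xi_j)\big)=\big(\tau\theta,(\xi_{j+1})\big).$$
It is ergodic. We call $\theta$ the environment and $(\xi_j)$ the noise.

Let $X\subset[0,1)^d$ be a Borel set of positive Lebesgue measure, and let $\operatorname{vol}$ be normalized Lebesgue measure on $X$. We consider maps $T_\omega:X\to X$, their compositions $T^n_\omega=T_{\sigma^{n-1}\omega}\circ\cdots\circ T_\omega$, and the skew product $F(\omega,x)=(\sigma\omega,T_\omega x)$. The maps, the potentials and the data in Section 2.1 are jointly Borel and depend on $\omega$ only through $(\theta,\xi_0)$.

### 2.1. Conditions on the Dynamics

**(S)** There are $\alpha\in(0,1]$, a function $L\ge2$ with $\log L\in L^1(m)$, an index $\iota(\omega,x)\in\mathbb N$ with $\iota\le L(\omega)$, and maps $f_{\omega,i}:\mathbb R^d\to\mathbb R^d$ such that $T_\omega x=f_{\omega,\iota(\omega,x)}(x)$ and
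$$\|Df_{\omega,i}(x)\|\le L(\omega),\qquad \|Df_{\omega,i}(x)-Df_{\omega,i}(y)\|\le L(\omega)|x-y|^\alpha .$$

**(N)** There is a function $K\ge1$ with $\kappa:=\int\log K\,dp<\infty$ such that, for all $\theta$, all $x\in X$ and all Borel sets $B\subset X$,
$$\zeta\{\xi_0:T_{\theta,\xi_0}x\in B\}\le K(\theta)\operatorname{vol}(B).$$

**Definition 2.1.** A *noisy system* is one satisfying (S) and (N). A *potential* is a function $\varphi(\omega,x)$ with $|\varphi|\le\log L$.

Since $L$ may be enlarged, every bounded function of $(\theta,\xi_0,x)$ is a potential. Any random map of the torus that satisfies (S) over $(\Theta,p,\tau)$ becomes a noisy system when we add independent translations with a bounded density. Condition (N) implies that $\zeta$ is not a point mass, so $\sigma$ is aperiodic. We write $L_n=\prod_{j<n}L\circ\sigma^j$ and $DT_\omega(x)=Df_{\omega,\iota(\omega,x)}(x)$.

The next three conditions are used only for finiteness and uniqueness.

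**(R)** There are $a\in(0,1]$ and a function $r(\omega,x)\in[0,1]$ such that the open ball $B(x,r(\omega,x))$ lies in $X$, the index $\iota(\omega,\cdot)$ is constant on it, and $\int r(\omega,x)^{-a}\,d\operatorname{vol}(x)\le L(\omega)$.

**(H)** $|\varphi(\omega,y)-\varphi(\omega,x)|\le L(\omega)|y-x|^\alpha$ whenever $y\in B(x,r(\omega,x))$.

**(C)** For every open ball $U\subset X$ and $m$-a.e. $\omega$, there is $n\ge1$ such that $T^n_\omega U$ has full volume.

No integrability of the covering time in (C) is required.

### 2.2. Preliminaries on Random Measures

Let $\mathcal M$ be the set of $F$-invariant probability measures on $\Omega\times X$ with marginal $m$. Let $\mathcal O$ be the space of full orbits $z=(\omega,(x_j)_{j\in\mathbb Z})$, where $x_{j+1}=T_{\sigma^j\omega}x_j$. We also write $F$ for the shift on $\mathcal O$. This space is the natural extension both of $\Omega\times X$ and of the one-sided space $\Theta\times\Xi^{\mathbb N_0}\times X$. We therefore identify invariant measures on the three spaces.

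The *fiber entropy* $h(\mu)$ is the entropy of $(F,\mu)$ conditional on $\Omega$. We use its standard properties [Bo, D]. It is computed by any refining sequence of partitions of $X$ that separates points, and is unchanged by natural extension. It is the average of its values on ergodic components, obeys the chain rule for factors, and is additive for products that are independent over $\Omega$.

Put $A^n(z)=DT^n_\omega(x_0)$. Apply the semi-invertible Oseledets theorem [FLQ, Theorem 4.1] to the ergodic components of $\mu\in\mathcal M$. It gives, almost everywhere on $\mathcal O$, a measurable splitting $\mathbb R^d=E^u\oplus E^s$ with
$$A^1E^u=E^u\circ F,\qquad A^1E^s\subset E^s\circ F.$$
Here $E^u$ carries the positive exponents and $E^s$ all the others, possibly including $-\infty$. Write $\pi^u,\pi^s$ for the projections and $\operatorname{co}(\cdot)$ for the smallest singular value. Then $\operatorname{co}(A^n|E^u)$ grows exponentially and $\|A^n|E^s\|$ grows at most subexponentially. Moreover, $\frac1n\log|\det A^n|E^u|$ converges to the sum $\Lambda(z)$ of the positive exponents. With $\|{\wedge}A\|=\max_{0\le k\le d}\|{\wedge^k}A\|\ge1$,
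$$\Lambda(\mu):=\int\Lambda\,d\mu=\lim_n\frac1n\int\log\|{\wedge}A^n\|\,d\mu=\inf_n\frac1n\int\log\|{\wedge}A^n\|\,d\mu. \tag{2.1}$$
We call $\mu$ *hyperbolic* if almost surely no exponent is zero, and *expanding* if almost surely all exponents are positive.

Let $\mathcal G_n$ be the $\sigma$-algebra generated by $\theta$ and $\xi_{[0,n)}=(\xi_0,\dots,\xi_{n-1})$, and let $\mathcal B$ be the Borel $\sigma$-algebra of $X$. For any probability measure $\nu$ with marginal $m$, define
$$J_n(\nu)=I_\nu(x;\xi_{[0,n)}\mid\theta),\qquad D_n(\nu)=D\big(\nu|_{\mathcal G_n\otimes\mathcal B}\,\big\|\,m\times\operatorname{vol}\big).$$
Here $I$ is conditional mutual information and $D$ is Kullback–Leibler divergence; see [G] for their properties. The chain rule gives $D_n=D_0+J_n$. For $\mu\in\mathcal M$, the sequence $J_n(\mu)$ is superadditive (Lemma 3.1), and we set
$$J(\mu)=\lim_nJ_n(\mu)/n=\sup_nJ_n(\mu)/n .$$
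Thus $J(\mu)=0$ exactly when $x_0$ is independent of $(\xi_j)_{j\ge0}$ given $\theta$. Such measures are called *stationary*.

We write $\nu_k\to\nu$ if $\int u\,d\nu_k\to\int u\,d\nu$ for every $n$ and every bounded $\mathcal G_n\otimes\mathcal B$-measurable $u$. Since the marginal is fixed, convergence extends by truncation to those $u$ that are bounded by an integrable function of $\omega$. On $\mathcal M$ this convergence implies the usual narrow convergence of random measures. By the compactness proved below, the two have the same convergent sequences.

### 2.3. Main Results

The *expected pressure* is
$$\mathcal EP(\varphi)=\sup_{\mu\in\mathcal M}\Big(h(\mu)+\int\varphi\,d\mu\Big),$$
and a measure attaining the supremum is a *relative equilibrium state*. All four theorems concern a noisy system.

**Theorem 2.2.** *For every $\mu\in\mathcal M$, the quantities $h(\mu)$, $\Lambda(\mu)$ and $J(\mu)$ are finite, and*
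$$h(\mu)=\Lambda(\mu)-J(\mu).$$

**Theorem 2.3.** *The set $\mathcal M$ is nonempty and sequentially compact, and $h$ is upper semicontinuous on it. Every potential has an ergodic relative equilibrium state. Moreover,*
$$\mathcal EP(\varphi)=\lim_n\frac1n\int\log Z_n\,dm,\qquad Z_n(\omega)=\int_X\|{\wedge}DT^n_\omega\|\,e^{S_n\varphi}\,d\operatorname{vol},$$
*where $S_n\varphi=\sum_{j<n}\varphi\circ F^j$.*

For piecewise expanding maps, $Z_n$ is the integral of $\mathcal L^n_\omega\mathbf 1$, where $\mathcal L_\omega$ is the weighted transfer operator. For $\varphi=0$, the last formula is the one that Kozlovski [Ko] proved for deterministic $C^\infty$ maps.

**Theorem 2.4.** *Assume (R) and (H). If every ergodic relative equilibrium state of $\varphi$ is hyperbolic, then there are only finitely many.*

**Theorem 2.5.** *Assume (R), (H) and (C). Then at most one ergodic relative equilibrium state of $\varphi$ is expanding. If every ergodic measure in $\mathcal M$ is expanding, then $\varphi$ has exactly one relative equilibrium state. In that case $t\mapsto\mathcal EP(\varphi+t\psi)$ is $C^1$ for every potential $\psi$ satisfying (H).*

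The examples in [Mi, Bu] show that Theorem 2.3 is false without (N). We do not know whether hyperbolicity can be dropped from Theorem 2.4.

## 3. Information About the Future Noise

In this section we bound the amount of information that an invariant measure can carry about the noise.

**Lemma 3.1.** *Let $\nu$ have marginal $m$. Then*

(a) $J_{n+k}(\nu)\ge J_n(\nu)+J_k(F^n_*\nu)$;

(b) $D_0(F_*\nu)\le\kappa+J_1(\nu)$.

*Proof.* The two blocks of noise are independent given $\theta$. Hence the chain rule gives
$$J_{n+k}(\nu)=J_n(\nu)+I\big(x,\xi_{[0,n)};\xi_{[n,n+k)}\mid\theta\big).$$
Since $T^n_\omega x$ is a function of $(\theta,x,\xi_{[0,n)})$, the last term is at least $J_k(F^n_*\nu)$. This proves (a).

For (b), condition on $\theta$. Then $J_1$ is the average divergence of the law of $(x,\xi_0)$ from the product of its marginals. Push both measures forward by $(x,\xi_0)\mapsto T_{\theta,\xi_0}x$. This does not increase the divergence, and by (N) the image of the product has density at most $K(\theta)$. So the divergence of the law of $T_\omega x$ from $\operatorname{vol}$ is larger by at most $\log K(\theta)$. Integrate over $\theta$. ∎

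**Proposition 3.2.** *For every $\mu\in\mathcal M$ we have $h(\mu)+J(\mu)\le\Lambda(\mu)$.*

*Proof.* Fix $N$ and $\ell$. Let $Y_k$ be the dyadic cube of side $2^{-\ell}$ containing $x_{kN}$, and put $a_k=H(Y_0,\dots,Y_k\mid\mathcal G_{kN})$. Add $\xi_{[kN,(k+1)N)}$ to the conditioning. As in Lemma 3.1(a), this lowers the entropy of $(Y_0,\dots,Y_k)$ by at least
$$I(Y_k;\xi_{[kN,(k+1)N)}\mid\theta)=I(Y_0;\xi_{[0,N)}\mid\theta).$$
Consequently
$$a_{k+1}-a_k\le H(Y_1\mid Y_0,\mathcal G_N)-I(Y_0;\xi_{[0,N)}\mid\theta). \tag{3.1}$$
Since $a_k\ge H(Y_0,\dots,Y_k\mid\omega)$, the right side of (3.1) bounds the fiber entropy of the dyadic partition under $F^N$. As $\ell\to\infty$, this entropy tends to $Nh(\mu)$, and the information term increases to $J_N(\mu)$.

It remains to bound $H(Y_1\mid Y_0,\mathcal G_N)$. Let $\mathbf i$ be the sequence of the first $N$ branch indices. It is $\mathcal G_N\otimes\mathcal B$-measurable, and it has finite entropy because $\log\iota$ is integrable. By martingale convergence, $H(\mathbf i\mid Y_0,\mathcal G_N)\to0$.

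Given $(\mathbf i,Y_0,\mathcal G_N)$, the point $x_N$ lies in the image of $Y_0$ under a known composition of branches. This image meets at most $C_dL_N^d$ cubes. For large $\ell$, it lies within $2^{-\ell}$ of the image of $Y_0$ under the affine approximation at $x_0$, and so meets at most $C_d\|{\wedge}A^N\|$ cubes. Fatou's lemma now gives
$$Nh(\mu)+J_N(\mu)\le\int\log\|{\wedge}A^N\|\,d\mu+\log C_d .$$
Divide by $N$ and let $N\to\infty$. ∎

**Corollary 3.3.** *Put $C_0=\kappa+d\int\log L\,dm$. Every $\mu\in\mathcal M$ satisfies $J(\mu)\le C_0$ and*
$$D_n(\mu)\le C_0+nJ(\mu),\qquad J(\mu)=\lim_n\frac{D_n(\mu)}n=\sup_n\frac{D_n(\mu)-C_0}{n}.$$

*Proof.* We have $J_1\le J\le\Lambda\le d\int\log L\,dm$. So $D_0\le C_0$ by Lemma 3.1(b). Now use $D_n=D_0+J_n$. ∎

In particular, given $\theta$ and finitely many future noise variables, the state $x_0$ has an absolutely continuous law under *every* invariant measure.

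## 4. The Entropy Formula

We now prove the reverse inequality. The following lemma turns volume estimates into entropy estimates.

**Lemma 4.1.** *Let $\mu\in\mathcal M$, and let $W$ be a countably valued function on $\mathcal O$ with finite entropy. For each value $w$, let $S(\omega,w)\subset X$ be the sections of a set in $\mathcal G_n\otimes\mathcal B$. If $x_0\in S(\omega,W)$ almost surely, then*
$$-\int\log\operatorname{vol}S(\omega,W)\,d\mu\le H(W\mid\mathcal G_n)+D_n(\mu).$$

*Proof.* Let $\varrho$ be the density of $\mu$ with respect to $m\times\operatorname{vol}$ on $\mathcal G_n\otimes\mathcal B$. Let $q_\omega$ be the law of $W$ given $\mathcal G_n$. Then
$$\int\frac{q_\omega(W)}{\varrho\,\operatorname{vol}S(\omega,W)}\,d\mu\le\int\sum_wq_\omega(w)\,dm=1 .$$
Apply Jensen's inequality to the logarithm. ∎

*Proof of Theorem 2.2.* By Proposition 3.2, it suffices to prove $\Lambda(\mu)\le h(\mu)+J(\mu)$.

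*Step 1: a process of finite entropy.* Fix $M\in\mathbb N$. Let $\Gamma\subset\mathcal O$ be the set where $E^u\ne0$, $\|\pi^u\|\le M$, $\|\pi^s\|\le M$, and
$$\operatorname{co}(A^t|E^u)\ge1,\qquad\|A^t|E^s\|\le\tfrac14\operatorname{co}(A^t|E^u)\qquad\text{for all }t\ge M.$$
As $M\to\infty$, these sets increase to $\{\Lambda>0\}$ modulo null sets.

For $z\in\Gamma$, let $t(z)$ be the least positive multiple of $M$ with $F^{t(z)}z\in\Gamma$. By Kac's lemma, $\log L_{t(z)}$ is integrable over $\Gamma$. The derivative of a composition of $t$ branches is $\alpha$-Hölder with constant at most $tL_t^{1+\alpha}\le L_t^3$. Let $\ell(z)$ be the least nonnegative integer with
$$L_{t(z)}^3\big(\sqrt d\,2^{-\ell(z)}\big)^\alpha\le\frac1{16M}. \tag{4.1}$$
Then $\ell$ is integrable over $\Gamma$. Let $Q(z)$ be the dyadic cube of side $2^{-\ell(z)}$ containing $x_0$.

Let $W(z)$ record the first $M$ branch indices, whether $z\in\Gamma$, and, if so, the cube $Q(z)$. Since $\ell$ and $\log\iota$ are integrable, $W$ has finite entropy. Put $W_k=W\circ F^{kM}$. By the chain rule, invariance and martingale convergence,
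$$\frac1nH(W_0,\dots,W_{n-1}\mid\mathcal G_{nM})\longrightarrow H(W_0\mid W_{-1},W_{-2},\dots,\omega)\le Mh(\mu). \tag{4.2}$$

Let $S_n(z)$ be the set of $y\in X$ whose orbit $(y_j)$ over $\omega$ satisfies two conditions. It has the same first $nM$ indices as $z$, and $y_{kM}\in Q(F^{kM}z)$ whenever $0\le k<n$ and $F^{kM}z\in\Gamma$. This set contains $x_0$, and it is determined by $\mathcal G_{nM}$ and $W_0,\dots,W_{n-1}$.

*Step 2: the volume of $S_n(z)$.* Let $z\in\Gamma$. Let $0=t_0<\dots<t_q<nM$ be the multiples of $M$ at which $z$ visits $\Gamma$, and put $G_k=A^{t_{k+1}-t_k}(F^{t_k}z)$. For $y,y'\in S_n(z)$, write $u_k=y_{t_k}-y'_{t_k}$. By (4.1) and the convexity of cubes,
$$|u_{k+1}-G_ku_k|\le\frac{|u_k|}{16M}\qquad(k<q).$$

Suppose that $|\pi^su_k|\le|\pi^uu_k|$. Then both projections of this error have norm at most $\frac18|\pi^uu_k|\le\frac18|G_k\pi^uu_k|$. Therefore
$$|\pi^uu_{k+1}|\ge\tfrac78|G_k\pi^uu_k|,\qquad|\pi^su_{k+1}|\le\tfrac38|G_k\pi^uu_k| . \tag{4.3}$$
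By induction, (4.3) holds for all $k<q$ whenever $y-y'\in E^u(z)$.

Let $\Sigma$ be a slice of $S_n(z)$ parallel to $E^u(z)$, and let $\Sigma_k=\pi^uT^{t_k}_\omega\Sigma\subset E^u(F^{t_k}z)$. By (4.3), $G_k\Sigma_k$ is an $\frac87$-Lipschitz image of $\Sigma_{k+1}$. The set $\Sigma_0$ is a translate of $\Sigma$, and $\Sigma_q$ has diameter at most $M\sqrt d$. Comparing the outer volumes of these sets and applying Fubini's theorem, we get
$$\operatorname{vol}S_n(z)\le C_M(8/7)^{dn}\,\big|\det A^{t_q}(z)|E^u\big|^{-1}.$$
For almost every $z\in\Gamma$, the visits have positive frequency, so $t_q/(nM)\to1$. Hence
$$\liminf_n-\frac1{nM}\log\operatorname{vol}S_n(z)\ge\Lambda(z)-\frac dM .$$

*Step 3: conclusion.* We have $-\log\operatorname{vol}S_n\ge0$ everywhere. Fatou's lemma, Lemma 4.1, (4.2) and Corollary 3.3 therefore give
$$\int_\Gamma\Lambda\,d\mu-\frac dM\le h(\mu)+J(\mu).$$
Let $M\to\infty$. ∎

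## 5. Expected Pressure and Existence of Equilibrium States

**Lemma 5.1.** *Let $\nu_k$ have marginal $m$, and suppose that $\sup_kD_n(\nu_k)<\infty$ for each $n$. Then a subsequence converges to a probability measure $\nu$ on the one-sided space. Along it, $D_n(\nu)\le\liminf_kD_n(\nu_k)$. If $\|F_*\nu_k-\nu_k\|\to0$, then $\nu\in\mathcal M$.*

*Proof.* For each $n$, the densities on $\mathcal G_n\otimes\mathcal B$ are uniformly integrable. By the Dunford–Pettis theorem and a diagonal argument, they converge weakly in $L^1$ along a subsequence. The limits are consistent, and they define $\nu$ by Kolmogorov's theorem. Divergence from a fixed measure is weakly lower semicontinuous. Finally, $u\circ F$ is a test function whenever $u$ is, so invariance passes to the limit. ∎

*Proof of Theorem 2.3.* By Corollary 3.3 and Lemma 5.1, $\mathcal M$ is sequentially compact, and $J=\sup_n(D_n-C_0)/n$ is lower semicontinuous. By (2.1), $\Lambda$ is upper semicontinuous. Theorem 2.2 then shows that $h$ is upper semicontinuous.

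The map $\mu\mapsto\int\varphi\,d\mu$ is continuous. So an equilibrium state exists once we know that $\mathcal M\neq\emptyset$, which is shown below. Almost all of its ergodic components have marginal $m$ and are equilibrium states.

Put $\psi_n=\log\|{\wedge}A^n\|+S_n\varphi$. For $\mu\in\mathcal M$, Jensen's inequality, (2.1) and Corollary 3.3 give
$$\int\log Z_n\,dm\ge\int\psi_n\,d\mu-D_n(\mu)\ge n\Big(\Lambda(\mu)-J(\mu)+\int\varphi\,d\mu\Big)-C_0 .$$
By Theorem 2.2, it remains to construct $\mu\in\mathcal M$ for which the bracket is at least $\limsup\frac1n\int\log Z_n\,dm$.

Let $\nu_n$ have density $e^{\psi_n}/Z_n$ with respect to $m\times\operatorname{vol}$, and put $\Delta_n=D_n(\nu_n)$. Then $\Delta_n=O(n)$, we have $J_t(\nu_n)\le\Delta_n$ for all $t$, and
$$\int\log Z_n\,dm=\int\psi_n\,d\nu_n-\Delta_n .$$
Apply Lemma 3.1(a) to each residue class modulo $k$. This gives $\sum_{j\ge0}J_k(F^j_*\nu_n)\le k\Delta_n$. Put $\mu_n=\frac1n\sum_{j=1}^nF^j_*\nu_n$. By convexity of $D_k$ and Lemma 3.1(b),
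$$D_k(\mu_n)\le\frac1n\sum_{j=1}^n\big(\kappa+J_1(F_*^{j-1}\nu_n)+J_k(F^j_*\nu_n)\big)\le\kappa+(k+1)\frac{\Delta_n}n .$$

Pass to a subsequence that realizes the upper limit of $\frac1n\int\log Z_n\,dm$, and along which $\Delta_n/n\to\delta$ and $\mu_n\to\mu\in\mathcal M$. The last inequality gives $J(\mu)\le\delta$.

Now cut $[0,n)$ into blocks of length $k$ in each of the $k$ possible ways. Submultiplicativity gives
$$\frac1n\int\psi_n\,d\nu_n\le\int\Big(\frac1k\log\|{\wedge}A^k\|+\varphi\Big)d\mu_n+O(k/n).$$
Let $n\to\infty$ along the subsequence, and then let $k\to\infty$. The upper limit of $\frac1n\int\log Z_n\,dm$ is thus at most $\Lambda(\mu)+\int\varphi\,d\mu-\delta$, as required. ∎

## 6. Uniform Pesin Blocks

From now on we assume (R). We first show that convergence of $J$ prevents mass from escaping into the discontinuities. For $b\ge0$, put
$$v_b=\big(\log(r^{-a}/L)-b\big)^+ .$$
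By (R), $\int e^{v_b}\,d\operatorname{vol}\le1+e^{-b}$ for each $\omega$.

**Lemma 6.1.** *If $\mu_k\to\mu$ in $\mathcal M$ and $J(\mu_k)\to J(\mu)$, then*
$$\lim_{b\to\infty}\limsup_k\int v_b\,d\mu_k=0.$$

*Proof.* Fix $n$ and put $V_b=\frac12\sum_{j<n}v_b\circ F^j$. Let $\mathbb E_\theta$ denote expectation under $m\times\operatorname{vol}$ given $\theta$.

For $j\ge1$, condition on $\theta$, $x_0$ and $\xi_{[0,j-1)}$. Then $x_j$ has density at most $K(\tau^{j-1}\theta)$ and is independent of $\xi_j$. So the conditional mean of $e^{v_b\circ F^j}$ is at most $1+K(\tau^{j-1}\theta)e^{-b}$. The same bound holds for $j=0$. Separating even and odd times by Cauchy–Schwarz, we obtain
$$\mathbb E_\theta e^{V_b}\le\prod_{j<n}\big(1+K(\tau^{j-1}\theta)e^{-b}\big)^{1/2}. \tag{6.1}$$

By the variational formula for divergence, there is a bounded $\mathcal G_n\otimes\mathcal B$-measurable $u$ with
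$$\int u\,d\mu-\int\log\mathbb E_\theta e^u\,dp\ge D_n(\mu)-1.$$
The same formula, applied given $\theta$, yields
$$\frac n2\int v_b\,d\mu_k\le D_n(\mu_k)-\int u\,d\mu_k+\int\log\mathbb E_\theta e^{u+V_b}\,dp .$$
By (6.1) and dominated convergence, the last term tends to $\int\log\mathbb E_\theta e^u\,dp$ as $b\to\infty$. Corollary 3.3 now gives
$$\frac n2\lim_b\limsup_k\int v_b\,d\mu_k\le C_0+nJ(\mu)-D_n(\mu)+1 .$$
The right side is $o(n)$. ∎

For $\chi>0$, put $\varepsilon=\alpha\chi/4$. The *Pesin block* $\mathcal P(\chi,C)$ consists of the orbits $z$ such that, for all $j\in\mathbb Z$ and $n\ge0$,
$$\|A^n\pi^s\|(F^jz)\le Ce^{\varepsilon|j|-\chi n},\qquad \|A^{-n}\pi^u\|(F^jz)\le Ce^{\varepsilon|j|-\chi n},$$
$$L(\sigma^j\omega)\le Ce^{\varepsilon|j|},\qquad r(F^jz)^{-1}\le Ce^{\varepsilon|j|}.$$
Here $A^{-n}$ denotes backward iteration along $E^u$.

**Proposition 6.2.** *Let $\mu_k\in\mathcal M$ be ergodic and converge to a hyperbolic measure $\mu$. Suppose that $\Lambda(\mu_k)\to\Lambda(\mu)$ and $J(\mu_k)\to J(\mu)$. For every sufficiently small $\chi>0$, there is $C$ such that $\mu_k(\mathcal P(\chi,C))\ge2/3$ for all large $k$.*

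*Proof.* Put $\delta=\alpha/2000$. Take $\chi$ so small that, with $\mu$-probability greater than $1-\delta$, all exponents have modulus greater than $2\chi$. Let $G$ be the set where $A^N$ has no singular value in $[e^{-2\chi N},e^{2\chi N}]$. Choose $N$ so large that $e^{\chi N}\ge2$ and
$$\mu(G)>1-\delta,\qquad\int\log\|{\wedge}A^N\|\,d\mu<N(\Lambda(\mu)+\delta\chi). \tag{6.2}$$
For large $k$, (6.2) also holds with $\mu_k$ in place of $\mu$. Fix such a $k$, and let $i=\dim E^u$. The constants below do not depend on $k$.

*Step 1: estimates over $N$ iterates.* Let $\bar A^N$ be the map induced by $A^N$ on the quotients $\mathbb R^d/E^s$. Define the nonnegative functions
$$\Delta=\log\frac{\|{\wedge}A^N\|}{|\det A^N|E^u|},\qquad\Delta'=\log\frac{\|{\wedge}A^N\|}{|\det\bar A^N|}.$$
Let $s\in(0,1]$ be the absolute determinant of the natural map $E^u\to\mathbb R^d/E^s$. Then
$$\Delta-\Delta'=\log s\circ F^N-\log s,\qquad\|\pi^u\|\le s^{-1}\le\max(1,\|\pi^u\|)^d .$$
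Both determinant cocycles therefore grow at the rate $\Lambda(\mu_k)$. By the ergodic theorem and (6.2), the $\mu_k$-integrals of $\Delta$ and $\Delta'$ are at most $\delta\chi N$.

Put $e_j=\log(\|{\wedge}A^N\|/\|{\wedge^j}A^N\|)\in[0,\infty]$, with $e_{-1}=e_{d+1}=\infty$. Then $\Delta\ge e_i$ and $\Delta'\ge e_i$. Linear algebra gives
$$|\det A^N|E^u|\le\operatorname{co}(A^N|E^u)\,\|{\wedge^{i-1}}A^N\|,\qquad\|A^N|E^s\|\,|\det\bar A^N|\le\|{\wedge^{i+1}}A^N\| ,$$
the statement about a zero subspace being omitted. In other words,
$$-\log\operatorname{co}(A^N|E^u)\le\Delta-e_{i-1},\qquad\log\|A^N|E^s\|\le\Delta'-e_{i+1}.$$

On $G$, all but one of the $e_j$ are at least $2\chi N$. So $e_{i\pm1}+e_i\ge2\chi N$ there. Put $w=2(\Delta+\Delta')+2\chi N\mathbf 1_{G^c}$. We conclude that $\int w\,d\mu_k\le6\delta\chi N$ and
$$-\log\operatorname{co}(A^N|E^u)\le w-2\chi N,\quad\log\|A^N|E^s\|\le w-2\chi N,\quad|\log s\circ F^N-\log s|\le w. \tag{6.3}$$

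*Step 2: a set of measure $2/3$.* Put $\varepsilon'=72\delta\chi$. Each of the following four properties fails on a set of $\mu_k$-measure at most $1/12$.

* $\sum_{j=0}^{n-1}w(F^{jN}z)\le\varepsilon'Nn$ for all $n\ge1$.
* $\sum_{j=1}^{n}w(F^{-jN}z)\le\varepsilon'Nn$ for all $n\ge1$.
* $L_N(\sigma^j\omega)\le C'e^{a\varepsilon'|j|}$ for all $j\in\mathbb Z$.
* $v_b(F^jz)\le a\varepsilon'(1+|j|)$ for all $j\in\mathbb Z$.

The first two follow from the maximal ergodic theorem. The third holds for large $C'$ because $\log L$ is integrable. The fourth fails with probability at most $2(a\varepsilon')^{-1}\int v_b\,d\mu_k$. By Lemma 6.1, this is at most $1/12$ for a suitable $b$ and all large $k$.

Let $z$ have all four properties. The last two give the bounds on $L$ and $r$ required in a Pesin block.

Since $w(z)\le\chi N$, (6.3) shows that $A^N(z)$ expands $E^u$ and contracts $E^s$ by a factor of at least $2$. For any vector $v$, it follows that
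$$2|\pi^uv|\le L_N|v|+\tfrac12|\pi^sv|.$$
Hence $\|\pi^u(z)\|\le L_N(\omega)\le C'$. By (6.3), at every multiple $j$ of $N$ both projections have norm at most $Ce^{\varepsilon'|j|}$. Summing (6.3) once more, we see that when $j$ and $n$ are multiples of $N$,
$$\|A^n\pi^s\|(F^jz),\ \|A^{-n}\pi^u\|(F^jz)\le Ce^{3\varepsilon'|j|-(2\chi-\varepsilon')n}.$$

For general $j$ and $n$, pass to neighboring multiples of $N$. The projections commute with the cocycle. A short backward step along $E^u$ is a backward step of length $N$ followed by a forward step. So this costs at most three factors of $L_N$, each at most $Ce^{\varepsilon'(|j|+n)}$. Since $6\varepsilon'\le\varepsilon$ and $4\varepsilon'\le\chi$, the orbit $z$ lies in $\mathcal P(\chi,C)$ for a suitable $C$. ∎

## 7. Shadowing

Fix $\mathcal P=\mathcal P(\chi,C)$ and put $\gamma=\chi/2$, so that $\alpha\gamma=2\varepsilon$. An *$(\eta,M)$-chain* over $\omega$ consists of times $(t_k)_{k\in\mathbb Z}$ with $t_{k+1}-t_k\ge M$, and orbits $y^k$ over $\omega$, such that:

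* $F^{t_k}y^k$ and $F^{t_{k+1}}y^k$ belong to $\mathcal P$;
* at time $t_k$, the positions of $y^{k-1}$ and $y^k$ differ by at most $\eta$, and so do their projections $\pi^u$.

Put $y_j=y^k_j$ for $t_k\le j<t_{k+1}$, and let $\ell_j=\min_k|j-t_k|$.

**Lemma 7.1.** *There are $\rho\in(0,1/C)$, $C_1\geq 1$ and $M_1$ such that the following hold for all sufficiently small $\eta$.*

(a) *For every $(\eta,M_1)$-chain, there is exactly one orbit $z$ over $\omega$ with $|z_j-y_j|\le\rho e^{-\gamma\ell_j}$ for all $j$. It depends measurably on the chain and satisfies $|z_j-y_j|\le C_1\eta e^{-\gamma\ell_j}$.*

(b) *If $(\omega,(x_j))\in\mathcal P$ and $E^u=\mathbb R^d$, then each $z_0$ with $|z_0-x_0|\le\eta$ has a backward orbit $(z_j)_{j\le0}$. The map $z_0\mapsto z_j$ is $C_1e^{-\gamma|j|}$-Lipschitz and sends $x_0$ to $x_j$.*

*Proof.* Let $f_j$ be the branch used at $y_j$, and let $A_j=Df_j(y_j)$. At a time $t_k$, denote the old and new projections by subscripts $-$ and $+$. The map
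$$R=\pi^u_+\pi^u_-+\pi^s_+\pi^s_-$$
carries the old splitting to the new one, and $\|R-I\|\le2C\eta$. Let $\hat A_j=RA_j$ if $j+1$ is one of the $t_k$, and let $\hat A_j=A_j$ otherwise. The splitting is invariant under $\hat A$.

Let $\mathsf G(j,i)$ be the forward transport by $\hat A$ of $\pi^s_i$ to time $j$ when $j\ge i$. When $j<i$, let it be minus the backward transport of $\pi^u_i$. Each time $t_k$ that is crossed costs a factor of at most $2C$. If $(2C)^{1/M_1}\le e^{\chi/4}$, then
$$\|\mathsf G(j,i)\|\le2C^2e^{\varepsilon\ell_i}e^{-3\chi|j-i|/4}. \tag{7.1}$$

The ball of radius $\rho e^{-\gamma\ell_j}$ about $y_j$ lies in the domain of the branch $f_j$. So a sequence $z_j=y_j+u_j$ in these balls is an orbit exactly when
$$u_{j+1}=\hat A_ju_j+g_j(u_j),\qquad g_j(u)=f_j(y_j+u)-y_{j+1}-\hat A_ju .$$
We have $g_j(0)=0$ unless $j+1$ is one of the $t_k$, in which case $|g_j(0)|\le\eta$. Since $L(\sigma^j\omega)\le Ce^{\varepsilon\ell_j}$ and $\alpha\gamma=2\varepsilon$, the Lipschitz constant of $g_j$ on the ball is at most $C'(\rho^\alpha+\eta)e^{-\varepsilon\ell_j}$.

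Applying (7.1) with $i=t_k$ and $k\to\pm\infty$ shows that the homogeneous equation has no nonzero bounded solution. Hence the orbits in question are exactly the fixed points of
$$u\longmapsto\Big(\sum_i\mathsf G(j,i)\,g_{i-1}(u_{i-1})\Big)_{j\in\mathbb Z}$$
in the ball of radius $\rho$ for the norm $\sup_je^{\gamma\ell_j}|u_j|$.

Now use (7.1) and $\ell_j\le\ell_i+|j-i|$. This map is $C''(\rho^\alpha+\eta)$-Lipschitz, and it sends $0$ to a vector of norm at most $C''\eta$. For small $\rho$, and then small $\eta$, it is a $\frac12$-contraction of the ball. This proves (a).

For (b), apply the same estimates with $\ell_j=|j|$ to the equation
$$u_j=A^j(z_0-x_0)+\sum_{j<i\le0}\mathsf G(j,i)g_{i-1}(u_{i-1}),\qquad j\le0 .$$
The fixed point is a $2C$-Lipschitz function of $z_0$ in the weighted norm. ∎

## 8. Finiteness and Uniqueness of Relative Equilibrium States

We now assume (R) and (H). Given $\mu^1,\mu^2\in\mathcal M$, let $\lambda$ be their product, independent over $\Omega$. It is a measure on pairs of orbits $w=(\omega,x^1,x^2)$.

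For $s\in\{1,2\}^{\mathbb Z}$, call $t$ a *switch* if $s_t\ne s_{t-1}$. Let $\ell_j$ be the distance from $j$ to the set of switches, and put
$$y^1_j=x^{s_j}_j,\qquad y^2_j=x^{3-s_j}_j .$$

**Definition 8.1.** We say that $\mu^1,\mu^2$ *can be spliced* if there are a set $\mathcal S$ with $\lambda(\mathcal S)>0$, constants $M$ and $C$, and a finite set of labels, with the following property. Suppose that the switches of $s$ are visits of $w$ to $\mathcal S$, are at least $M$ apart, and are unbounded in both directions. Then there are orbits $z^1,z^2$ over $\omega$, and a label for each switch, which are Borel and shift-equivariant functions of $(w,s)$ and satisfy:

(i) $|z^c_j-y^c_j|+|\varphi(\sigma^j\omega,z^c_j)-\varphi(\sigma^j\omega,y^c_j)|\le Ce^{-\ell_j/C}$ for $c=1,2$ and all $j$;

(ii) $w$ is determined by $\omega$, $s$, $z^1$, $z^2$ and the labels.

In (ii), the dependence is automatically measurable, since an injective Borel map has a Borel inverse [Ke].

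**Proposition 8.2.** *Two distinct ergodic relative equilibrium states cannot be spliced.*

*Proof.* Suppose that they can. We will switch about once in every $n$ steps, gaining entropy of order $(\log n)/n$ at a cost of order $1/n$.

Choose a bounded function $g(\omega,x)$, uniformly Lipschitz in $x$, with $\int g\,d\mu^1=2$ and $\int g\,d\mu^2=-2$. Shrink $\mathcal S$ and enlarge $M$ so that the following holds for all $w\in\mathcal S$ and $k\ge M$. The averages of $g$ over $[0,k)$ and over $[-k,0)$ are greater than $1$ along $x^1$, and less than $-1$ along $x^2$.

*The random switches.* Let $n>M$. Since $\sigma$ is aperiodic, there is a set $\Omega_n\subset\Omega$ of positive measure whose return times lie between $n$ and $2n$. In particular, $m(\Omega_n)\le1/n$. The visits of $\omega$ to $\Omega_n$ divide $\mathbb Z$ into blocks.

Call a time *admissible* if it is a visit of $w$ to $\mathcal S$ and is not among the last $M$ times of its block. In each block that has an admissible time, choose one uniformly and independently. Use a fair coin to choose one of the two sequences $s$ with these switches. This defines an invariant law for $(w,s)$. By recurrence, the switches are almost surely either absent or unbounded in both directions. If they are absent, set $z^c=y^c$.

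*The gain.* On $\Omega_n$, let $q\le2n$ be the number of admissible times in the block that starts at $0$. Then
$$\int_{\Omega_n}q\,d\lambda\ge\lambda(\mathcal S)-M/n.$$
By concavity, $\log^+q\ge(q-1)\log(2n)/(2n)$. The entropy of $s$ conditional on $w$ is at least $\int_{\Omega_n}\log^+q\,d\lambda$. Hence the fiber entropy of $(w,s)$ satisfies
$$h(w,s)\ge h(\mu^1)+h(\mu^2)+\Big(\lambda(\mathcal S)-\frac{M+1}n\Big)\frac{\log2n}{2n}. \tag{8.1}$$

*The cost.* By (i), the sums of $g$ along $z^1$ and along $y^1$, over any interval within a block, differ by at most a constant $C_2$ that does not depend on $n$.

Suppose that a block contains a switch $t$ from $1$ to $2$. Then $t$ has the following two properties, for all $t'$ in the block:

* if $t'\ge t+M$, the sum of $g$ along $z^1$ over $[t,t')$ is at most $C_2-(t'-t)$;
* if $t'\le t-M$, the sum of $g$ along $z^1$ over $[t',t)$ is at least $(t-t')-C_2$.

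Any two times of the block with these properties are at most $\max(M,C_2)$ apart. Switches from $2$ to $1$ are treated in the same way.

It follows that, given $\omega$ and $z^1$, the values of $s$ and the label in a block can be specified by one symbol from an alphabet whose size does not depend on $n$. Let $\nu^c\in\mathcal M$ be the law of $z^c$. By (ii),
$$h(w,s)\le h(\nu^1)+h(\nu^2)+O(1/n). \tag{8.2}$$
The switches have density at most $1/n$, so (i) also gives
$$\int\varphi\,d(\nu^1+\nu^2)\ge\int\varphi\,d(\mu^1+\mu^2)-O(1/n). \tag{8.3}$$
For large $n$, (8.1)–(8.3) show that $h(\nu^c)+\int\varphi\,d\nu^c>\mathcal EP(\varphi)$ for some $c$. This is a contradiction. ∎

*Proof of Theorem 2.4.* Suppose that there are infinitely many distinct ergodic equilibrium states $\mu_k$. By Theorem 2.3, we may assume that they converge to an equilibrium state $\mu$. Its ergodic components are equilibrium states, so $\mu$ is hyperbolic.

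Both $\Lambda$ and $-J$ are upper semicontinuous, and
$$\Lambda(\mu_k)-J(\mu_k)\longrightarrow\Lambda(\mu)-J(\mu).$$
Therefore $\Lambda(\mu_k)\to\Lambda(\mu)$ and $J(\mu_k)\to J(\mu)$. Proposition 6.2 gives a block $\mathcal P=\mathcal P(\chi,C)$ with $\mu_k(\mathcal P)\ge2/3$ for all large $k$.

Take $\eta$ as in Lemma 7.1, with $2C_1\eta\le\rho$. Divide the bounded set of possible values of $(x_0,\pi^u)$ on $\mathcal P$ into finitely many cells of diameter at most $\eta$, say $N$ of them. Form the product of $2N$ of these measures, independent over $\Omega$. The expected number of coordinates lying in $\mathcal P$ is greater than $N$. So for two of the measures, which we rename $\mu^1$ and $\mu^2$, there is positive probability that both orbits lie in $\mathcal P$ and in the same cell. Let $\mathcal S$ be this event, and let $M=M_1$.

For $s$ as in Definition 8.1, both $y^1$ and $y^2$ are $(\eta,M_1)$-chains. Let $z^1,z^2$ be their shadowing orbits. Property (i) follows from Lemma 7.1(a) and (H), because
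$$L(\sigma^j\omega)\,|z^c_j-y^c_j|^\alpha\le Ce^{-\varepsilon\ell_j}.$$

For (ii), no labels are needed. Suppose that $w$ and $\tilde w$ lie over the same $\omega$ and give the same $z^1,z^2$ with the same $s$. Then
$$|x^c_j-\tilde x^c_j|\le2C_1\eta e^{-\gamma\ell_j}\le\rho e^{-\gamma\ell_j}.$$
Regard $x^c$ as a chain without jumps. The uniqueness in Lemma 7.1(a) gives $\tilde x^c=x^c$. Thus $\mu^1$ and $\mu^2$ can be spliced, contradicting Proposition 8.2. ∎

*Proof of Theorem 2.5.* Let $\mu^1,\mu^2$ be expanding ergodic equilibrium states. We show that they can be spliced, and so are equal.

Proposition 6.2, applied to constant sequences, gives a block $\mathcal P$ of measure at least $2/3$ for both. So $x^1,x^2\in\mathcal P$ with $\lambda$-probability at least $1/3$. Take $\eta<1$ as in Lemma 7.1, with $2C_1\eta\le\rho$.

*Step 1: connecting orbits.* Call $y$ *$n$-regular* if $r>0$ at the first $n$ points of its orbit and $DT^n_\omega(y)$ is invertible. The images under $T^n_\omega$ of the remaining points form a null set. This follows from Sard's theorem and the fact that Lipschitz maps preserve null sets.

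Let $U\subset X$ range over a countable base of balls. By (C), for a.e. $\omega$ there is $n$ such that the images of the $n$-regular points of $U$ have full volume. This set of images is determined by $\mathcal G_n$.

By Corollary 3.3, $x^c_0$ has an absolutely continuous law given $\mathcal G_n$. So does $x^c_n$, because $A^n$ is invertible $\mu^c$-almost everywhere. Hence, almost surely, for each $U$ and $c$ there is $n$ such that $x^c_n$ has an $n$-regular preimage in $U$. Such preimages are isolated, so they can be chosen measurably [Ke].

Choose $U$ inside $B(x^{3-c}_0,\eta)$ and use the inverse function theorem. We obtain a constant $M_0$ and a set $\mathcal S\subset\{x^1,x^2\in\mathcal P\}$ of positive measure with the following property. For each $w\in\mathcal S$ and $c=1,2$, there are $n_c\le M_0$ and an $M_0$-Lipschitz inverse branch of $T^{n_c}_\omega$,
$$\Psi_c:B(x^c_{n_c},1/M_0)\longrightarrow B(x^{3-c}_0,\eta).$$

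*Step 2: the spliced orbits.* Choose $M>\max(M_0,M_1)$ with $C_1e^{-\gamma(M-M_0)}\le1/(2M_0)$. Let $s$ be as in Definition 8.1, with switches $t_k$. Let $B_k$ be the closed $\eta$-ball about the time-$t_k$ position of the orbit that $y^1$ follows just before $t_k$.

Suppose that $y^1$ follows $x^c$ on $[t_k,t_{k+1})$. Use Lemma 7.1(b) to pull $B_{k+1}$ back along $x^c$ to time $t_k+n_c$. Then apply the branch $\Psi_c$ attached to the visit at time $t_k$. By the choice of $M$, this defines a $\frac12$-contraction $B_{k+1}\to B_k$.

These contractions determine a unique sequence of points of the balls $B_k$, each the image of the next, and hence an orbit $z^1$. Construct $z^2$ from $y^2$ in the same way. For $c=1,2$ we have
$$|z^c_j-y^c_j|\le C_1\eta\,e^{-\gamma(t_{k+1}-j)}\qquad\text{for }t_k+M_0\le j<t_{k+1}.$$
At these times, (i) follows from (H) as before. At the times $t_k\le j<t_k+M_0$, the positions, the potential and $\ell_j$ are all bounded, so (i) holds there too.

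Fix a finite partition of $X$ into sets of diameter at most $\rho e^{-\gamma M_0}$. Let the label at $t_k$ record the cells containing $x^1_j$ and $x^2_j$ for $t_k\le j<t_k+M_0$. If $w$ and $\tilde w$ give the same data in (ii), then $|x^c_j-\tilde x^c_j|\le\rho e^{-\gamma\ell_j}$ for all $j$. Lemma 7.1(a) again gives $w=\tilde w$. By Proposition 8.2, $\mu^1=\mu^2$.

*Step 3: the remaining claims.* Suppose that all ergodic measures are expanding. Theorem 2.3 and ergodic decomposition then give a unique equilibrium state $\mu_t$ for each $\varphi+t\psi$. By compactness, upper semicontinuity and uniqueness, $t\mapsto\mu_t$ is continuous. So the convex function $t\mapsto\mathcal EP(\varphi+t\psi)$ has the continuous subgradient $\int\psi\,d\mu_t$, and is therefore $C^1$. ∎

## 9. Examples

In Sections 9.2–9.4, $\xi_0$ has a bounded density whose support may be arbitrarily small.

### 9.1. Smooth Maps of Closed Manifolds

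Let $T_\omega$ be $C^{1+\alpha}$ self-maps of a closed manifold. Suppose that their norms are bounded by a log-integrable function $L\geq2$, and that they satisfy (N) with respect to Riemannian volume.

Use a fine triangulation and charts to identify the manifold with a disjoint union $X$ of simplices. Cut $X$ into cubes of side $c/L(\omega)$, and cut further according to the simplices containing $x$ and $T_\omega x$. After multiplication by a cutoff, each branch extends to $\mathbb R^d$ with norms polynomial in $L$. This gives (S).

For (R), take $r$ to be $c/L(\omega)$ times the smaller of two distances: that from $x$ to the faces of the cubes and simplices, and that from $T_\omega x$ to the faces of the simplices. The volume integral of the first distance to the power $-1/2$ is polynomial in $L$. For the second, the corresponding integral has $\zeta$-average at most $CK(\theta)$ by (N), so it is log-integrable. Thus (R) holds after enlarging $L$. The same argument handles the cuts caused by reduction modulo $\mathbb Z^d$ below.

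**Corollary 9.1.** *In every dimension, such a system has a measure of maximal fiber entropy. Suppose in addition that the $T_\omega$ are surface diffeomorphisms, that $\log\|DT_\omega^{-1}\|_\infty$ is integrable, and that the maximal fiber entropy is positive. Then there are finitely many ergodic measures of maximal fiber entropy.*

*Proof.* The first claim is Theorem 2.3. For the second, apply Ruelle's inequality [BB] to the system and to its inverse. It shows that every ergodic measure of positive entropy is hyperbolic, so Theorem 2.4 applies. ∎

### 9.2. Piecewise Expanding and Piecewise Hyperbolic Maps

Let $T_\omega x=f_\theta(x)+\xi_0\pmod{\mathbb Z^d}$, where $f_\theta$ satisfies (S) and (R). Suppose that
$$\int\log^+\sup_x\|Df_\theta(x)^{-1}\|\,dp<\infty,\qquad \int\log\sup_x\|Df_\theta(x)^{-1}\|\,dp<0 .$$
Then every invariant measure is expanding. Hence every potential satisfying (H) has finitely many ergodic relative equilibrium states, and exactly one under (C). Nothing is assumed about the oscillation of the potential or the number of discontinuities meeting at a point.

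The finiteness statement also holds for piecewise uniformly hyperbolic maps with invariant cone fields, since all their invariant measures are hyperbolic.

### 9.3. Randomly Translated $\beta$-Transformations

Let $T_\omega x=\beta(\theta)x+\xi_0\pmod1$, where $\log\beta$ is integrable with positive mean. By Section 9.2, every Hölder potential has finitely many ergodic relative equilibrium states.

Suppose that $\beta\ge2+\delta$ for some $\delta>0$. An interval then either contains a full branch, or has an image containing an interval that is longer by a factor of $1+\delta/2$. So (C) holds, and the equilibrium state is unique. The analogous result in [AFGV1, Section 13.3] requires $\sup\varphi-\inf\varphi<\int\log\lfloor\beta\rfloor$, bounded slopes, and log-integrability of the length of the shortest branch.

### 9.4. Interval Maps With Critical or Neutral Points

Let $d=1$. An ergodic measure with nonpositive exponent has $\Lambda=0$, so it is stationary by Theorem 2.2. Theorems 2.4 and 2.5 therefore give the following.

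**Corollary 9.2.** *Consider a noisy system with $d=1$ that satisfies (R), and a potential satisfying (H).*

1. *If no ergodic stationary measure has zero exponent, there are finitely many ergodic relative equilibrium states.*
2. *If (C) holds and every ergodic stationary measure has positive exponent, there is exactly one relative equilibrium state.*

As a final example, fix $b>0$ and let
$$T_\omega x=x+x^{1+b}+\xi_0\pmod1 .$$
An arc of length $l$ is mapped onto the circle or onto an arc of length at least $l+l^{1+b}$, so (C) holds. The derivative exceeds $1$ except at $0$. By Corollary 3.3, no invariant measure charges this point, so all invariant measures are expanding.

Thus every Hölder potential has a unique relative equilibrium state, and $t\mapsto\mathcal EP(-t\log T')$ is $C^1$ on $\mathbb R$. Without noise, and for $b<1$, this function is not differentiable at $t=1$, where the Dirac mass at $0$ and the absolutely continuous invariant measure are both equilibrium states.
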